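\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Fb}{\overline{\mathbb{F}}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\title[Multiplicative theta function identities modulo $2$]{All multiplicative identities modulo $2$ among the Ballantine--Merca theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f_m$ be the sum of $q^n$ over all $n\geq 0$ for which $mn+1$ is a square. Hong and Zhang classified the congruences $f_a\equiv f_bf_c\pmod 2$. We classify the congruences $\prod_m f_m^{e_m}\equiv 1\pmod 2$ with any number of factors and arbitrary integer exponents. They are generated by the three-term congruences together with exactly two more,
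$$f_{24}f_{240}\equiv f_{40}f_{48},\qquad f_{24}f_{840}\equiv f_{40}f_{56}\pmod 2.$$
As an application, we find all parity recurrences of Ballantine--Merca type for partitions with any number of colors.
\end{abstract}
\maketitle

\section{Introduction and Statement of Results}
Write $(a;q)_\infty=\prod_{n\geq0}(1-aq^n)$. Modulo $2$, the classical expansions of Euler and Jacobi become
\begin{equation}\label{euler}
(q;q)_\infty\equiv f_{24},\qquad (q;q)_\infty^3\equiv f_8,
\qquad\text{where}\qquad
f_m(q):=\sum_{\substack{n\geq0\\ mn+1\text{ a square}}}q^n .
\end{equation}
Hong and Zhang \cite{HZ} proved that, up to the order of $b$ and $c$, the congruence $f_a\equiv f_bf_c\pmod 2$ holds precisely for the triples $(2r,4r,4r)$ and $(4r,8r,8r)$ with $r$ odd, and for
$$(4,6,12),\ (6,8,24),\ (8,12,24),\ (10,12,60),\ (15,24,40),\ (16,24,48),\ (20,24,120),\ (21,24,168).$$
Their proof uses binary quadratic forms, and so depends on the product having two factors. Here we remove every restriction on the shape of the product. Let $v_p$ denote the $p$-adic valuation, and put
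$$\cB:=\{m\geq1:\ v_2(m)\neq1,2\}\setminus\{8,15,16,21,120,240,840\}.$$

\begin{theorem}\label{main}
Every congruence $\prod_mf_m^{e_m}\equiv1\pmod2$, with finitely many nonzero integer exponents, is a product of integer powers of the congruences
\begin{gather}
f_{2r}\equiv f_{4r}^2,\qquad f_{4r}\equiv f_{8r}^2\qquad(r\text{ odd}),\label{rel1}\\
f_8\equiv f_{12}f_{24},\quad f_{15}\equiv f_{24}f_{40},\quad f_{16}\equiv f_{24}f_{48},\quad f_{20}\equiv f_{24}f_{120},\quad f_{21}\equiv f_{24}f_{168},\label{rel2}\\
f_{24}f_{240}\equiv f_{40}f_{48},\qquad f_{24}f_{840}\equiv f_{40}f_{56}.\label{rel3}
\end{gather}
More precisely, the subgroup of $\F[[q]]^\times$ generated by all the $f_m$ is free abelian with basis $\{f_m:m\in\cB\}$, and each of its elements other than $1$ is transcendental over $\F(q)$.
\end{theorem}

The congruences \eqref{rel1} and \eqref{rel2} are in the list of Hong and Zhang, and \eqref{rel3} follows at once from two product formulas of Krattenthaler, Merca and Radu \cite{KMR}. What is new is that there are no others. In particular, we obtain every factorization of one $f_a$. Call $b$ \emph{reduced} if $v_2(b)\neq1,2$ and $b\neq8$. By \eqref{euler} and \eqref{rel1}, each $f_m$ is congruent to a power of some $f_b$ with $b$ reduced, so it is enough to consider such factors.

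\begin{corollary}\label{factor}
The only congruences $f_a\equiv f_{b_1}\cdots f_{b_n}\pmod 2$ in which the $b_i$ are reduced and not all equal are the last four in \eqref{rel2} and
$$f_{10}\equiv f_{15}f_{40}f_{120}\equiv f_{24}f_{40}^2f_{120}\equiv f_{24}^2f_{120}^2.$$
\end{corollary}

These questions come from the parity of the partition function. Let $p_t(n)$ be the number of partitions of $n$ into $t\geq 1$ colors, so that $\sum p_t(n)q^n=(q;q)_\infty^{-t}$. Consider the assertion that, for all $n\geq0$,
\begin{equation}\label{BM}
\sum_{\substack{k\geq 0\\ ak+1\text{ a square}}}p_t(n-k)\ \text{ is odd}\quad\Longleftrightarrow\quad bn+1\text{ is a square}.
\end{equation}
For $t=1$, Ballantine and Merca \cite{BM} found seven pairs $(a,b)$ with this property. Their conjecture that the list is complete was proved in \cite{HZ}; see \cite{HYZ} for related recurrences. Theorem \ref{main} settles the question for all $t$.

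\begin{corollary}\label{colors}
Assertion \eqref{BM} holds if and only if either $a,b\in\{2,4,6,8,12,24\}$ and $t=24/a-24/b$, or
$$(a,b,t)\in\{(10,60,2),\ (15,40,1),\ (16,48,1),\ (20,120,1),\ (21,168,1)\}.$$
\end{corollary}

To prove the theorem we transport a hypothetical relation to other cusps by a theorem of Deligne and Rapoport \cite{DR}, a device that Radu \cite{Radu} used for the parity of $p(n)$. The first nonconstant terms must cancel, and their coefficients are products of local factors. We show that such a cancellation is possible only if the level has few prime factors, while the position of these terms forces it to have many. The remaining cases can be checked by hand.

Section \ref{sec2} verifies \eqref{rel3} and derives the corollaries from Theorem \ref{main}. Section \ref{sec3} proves the theorem.

\section{Proof of Corollaries \ref{factor} and \ref{colors}}\label{sec2}
Write $(a_1,\dots,a_n;q)_\infty=\prod_i(a_i;q)_\infty$. Theorems 7 and 5 of \cite{KMR} evaluate signed versions of $f_{240}$ and $f_{840}$. Modulo $2$ they state that
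$$f_{240}\equiv\frac{(q,q^7,q^8;q^8)_\infty(q^6,q^{10};q^{16})_\infty}{(q,q^4;q^5)_\infty},\qquad
f_{840}\equiv\frac{(q^3,q^4,q^7;q^7)_\infty}{(q,q^4;q^5)_\infty}.$$
By the quintuple and triple product identities, the numerators are congruent to $f_{48}$ and $f_{56}$, and
$$f_{40}\equiv(q^2,q^3,q^5;q^5)_\infty\equiv f_{24}/(q,q^4;q^5)_\infty.$$
This gives \eqref{rel3}. With $E=f_{24}$ and $X=f_{40}$, we therefore have in $\F[[q]]$
\begin{equation}\label{basis}
\begin{gathered}
f_8=E^3,\quad f_{15}=EX,\quad f_{16}=Ef_{48},\quad f_{21}=Ef_{168},\\
f_{120}=X^2/E,\quad f_{240}=Xf_{48}/E,\quad f_{840}=Xf_{56}/E.
\end{gathered}
\end{equation}
Together with \eqref{rel1}, these formulas express every $f_m$ in terms of those with $m\in\cB$. We now assume Theorem \ref{main}, so that this expression is unique.

\begin{proof}[Proof of Corollary \ref{factor}]
Only $E$ ever has a negative exponent. Hence any other basis element occurring in some $f_{b_i}$ occurs in $f_a$. If $X$ does not occur in $f_a$, then \eqref{basis} leaves only $f_{16}=Ef_{48}$ and $f_{21}=Ef_{168}$.

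Next let $f_a$ be $f_{240}$ or a power of $f_{840}$. The exponents of $E$ and $X$ have sum zero in $f_a$, and nonnegative sum in every $f_b$. So the $b_i$ all lie in $\{48,240\}$ or all lie in $\{56,840\}$, and comparing exponents shows that they are all equal.

Finally let $a\in\{10,15,20,30,40,60,120\}$, and write $f_a=X^\alpha E^\beta$. The factorizations $f_{15}^if_{40}^jf_{120}^lf_{24}^s$ correspond to the nonnegative solutions of $i+j+2l=\alpha$ and $i-l+s=\beta$. These give the rest of the list.
\end{proof}

\begin{proof}[Proof of Corollary \ref{colors}]
By \eqref{euler}, assertion \eqref{BM} says that $f_a=f_bE^t$ in $\F[[q]]$. By \eqref{rel1} and \eqref{basis}, two distinct $f_m$ differ by a power of $E$ exactly when their indices lie in one of the sets
$$\{2,4,6,8,12,24\},\quad\{10,60\},\quad\{15,40\},\quad\{16,48\},\quad\{20,120\},\quad\{21,168\}.$$
The same formulas give $t$.
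\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}
In view of Section \ref{sec2}, we must show that a nontrivial monomial in the $f_m$ with $m\in\cB$ is transcendental over $\F(q)$. We work with
$$\theta_m:=q^{1/m}f_m=\sum_{x\geq1,\ x^2\equiv1\ (m)}q^{x^2/m}.$$
The notation $p\,\|\,n$ means $v_p(n)=1$.

\subsection{Expansions at other cusps.}
Fix finitely many integers $m\geq3$ and a common multiple $L$ of the numbers $4m$. Fix a prime $\mathfrak p$ above $2$ in the ring of algebraic integers; its residue field is $\Fb$. For rational $x$, let $\psi_p(x)$ be the $p$-primary component of the root of unity $e^{2\pi ix}$.

A \emph{datum} $\xi$ consists of an odd integer $a_2$ and, for each odd prime $p\mid L$, a \emph{type} $i_p\geq0$ and two integers $a_p,u_p$ prime to $p$. Given $m$ and $\xi$, let $\phi_2(x)$ be the indicator function of $x^2\equiv a_2^2\pmod{2^{v_2(m)}}$. For odd $p\nmid m$ let $\phi_p=1$. For odd $p\mid m$ put $i=\min(i_p,v_p(m))$ and $\phi_p(x)=\chi(x)+\chi(-x)$, where
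\begin{equation}\label{phi}
\chi(x)=\begin{cases}
\psi_p(u_px/m)&\text{if }i=0,\\
\psi_p\big(u_p(x-a_p)^2/(p^im)\big)&\text{if $i\geq1$ and }x\equiv a_p\pmod{p^i},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Define
$$\theta_{m,\xi}:=\frac12\sum_{x\in\Z}\ \prod_p\phi_p(x)\,q^{x^2/m}.$$
Its coefficients are algebraic integers. Its \emph{support} is the set of $x\geq0$ for which the coefficient of $q^{x^2/m}$ is nonzero modulo $\mathfrak p$. A positive $x$ is in the support if and only if $\phi_2(x)=1$ and, for every odd $p\mid m$,
\begin{equation}\label{support}
p^{v_p(m)}\nmid x\quad\text{if }i_p=0,\qquad\qquad x\equiv\pm a_p\pmod{p^{\min(i_p,v_p(m))}}\quad\text{if }i_p\geq1.
\end{equation}
In particular, if $p\,\|\,m$ then no positive multiple of $p$ is in the support. The support contains $0$ exactly when $m$ is a power of an odd prime of type $0$.

\begin{lemma}\label{conj}
Let $\mathcal F$ be the field generated over $\F$ by the reductions of the $\theta_m^8$. For each datum $\xi$ there is an embedding $\sigma:\mathcal F\to\Fb((q^{1/L}))$ with $\sigma(\theta_m^8)=C_m\theta_{m,\xi}^8$ for some constants $C_m\in\Fb^\times$.
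\end{lemma}
\begin{proof}
We use standard facts about the Weil representation; see \cite{Borcherds} and \cite[\S2]{BS}. For a function $\Phi$ on $\Z/2m$, the series $\sum_z\Phi(z)q^{z^2/4m}$ has weight $1/2$, and its eighth power is a form of weight $4$ on $\Gamma(4m)$. Up to scalars, the generators $T$ and $S$ of $\SL(\Z)$ act on $\Phi$ by multiplication by $e^{2\pi iz^2/4m}$ and by the Fourier transform with kernel $e^{2\pi iyz/2m}$. This projective action is the tensor product of its $p$-parts. The $p$-part factors through $\SL(\Z/p^{v_p(L)})$, and the diagonal matrices act on it by multiplying the argument by units.

The series $2\theta_m$ corresponds to the indicator function of $z=2x$ with $x^2\equiv1\pmod m$. A diagonal matrix takes the $2$-part of this function to $\phi_2$. For odd $p\mid m$, a diagonal matrix takes the $p$-part to the indicator function of $z\equiv\pm2a$, for any prescribed unit $a$. Following it by $S$, with $2a\equiv u_p$, gives $\phi_p$ of type $0$. Following it instead by $ST^bS^{-1}$, with $a=a_p$ and $b\equiv-p^{i_p}/u_p$, takes the indicator function of $z\equiv 2a$ to the Gauss sum
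$$\sum_{y\bmod p^{v_p(m)}}\psi_p\left(\frac{by^2+2y(2a-z)}{4m}\right).$$
On completing the square we get a constant multiple of $\phi_p$ of type $i_p$. None of these matrices depends on $m$. Lifting them to one $\gamma\in\SL(\Z)$, we find that $\theta_m^8|_4\gamma=C_m\theta_{m,\xi}^8$ for all $m$, and that $\gamma\in\Gamma_0(2^{v_2(L)})$.

By \cite[VII, Corollaire 3.12]{DR}, such a $\gamma$ preserves the $\mathfrak p$-adic valuation of the $q$-expansion of every form of integral weight on $\Gamma(L)$ with coefficients in $\Z[e^{2\pi i/L}]$. Hence $C_m$ is a $\mathfrak p$-adic unit. Now let $P$ be an integer polynomial of degree $d$, and apply the same theorem to $E_4^dP\big((\theta_m^8/E_4)_m\big)$, where $E_4\equiv1\pmod2$ is the Eisenstein series of weight $4$. We see that $P$ vanishes modulo $\mathfrak p$ at $(\theta_m^8)_m$ if and only if it does so at $(C_m\theta_{m,\xi}^8)_m$.
\end{proof}

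From now on series are taken modulo $\mathfrak p$.

\begin{lemma}\label{reduce}
If Theorem \ref{main} is false, there are a finite nonempty set $\cS\subset\cB\setminus\{1\}$ and nonzero integers $e_m$ such that $\prod_{m\in\cS}\theta_m^{e_m}=1$.
\end{lemma}
\begin{proof}
Put $\Delta=\theta_8^8=\sum_{x\geq1\text{ odd}}q^{x^2}$. Each $\theta_m$ is algebraic over $\F(\Delta)$. For $m=1$ this is because $\theta_1^4+\theta_1=\Delta$. For $m\geq3$, the monomials of degree $d$ in the complex forms $\theta_m^8,\theta_8^8,E_4$ lie in a space of dimension $O(d)$. For large $d$ they satisfy a linear relation with coprime integer coefficients, which we reduce modulo $2$.

On the other hand, $\Delta$ is transcendental over $\F(q)$. Indeed, by Christol's theorem \cite{CKMR}, the coefficients of an algebraic series have only finitely many distinct subsequences along the progressions $2^kn+r$ with $0\leq r<2^k$. For $\Delta$ and $r=1$ we get the series $f_{2^k}=1+q^{2^{k-2}-1}+\cdots$, where $k\geq3$, and these are distinct.

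Suppose that a nontrivial monomial $\prod_{m\in\cB}f_m^{e_m}$ is algebraic over $\F(q)$. Then $\prod\theta_m^{e_m}$ is algebraic over both $\F(q)$ and $\F(\Delta)$. It is therefore constant, and so equals $1$. It remains to show that $e_1=0$.

Put $U=\theta_1+\theta_1^2=q+q^2+q^4+\cdots$. Logarithmic differentiation of \eqref{euler} shows that the odd part of $f_8$ is $qf_8'=Uf_8$. Take $a_2=3$ and all types large, so that every $\theta_{m,\xi}$ has coefficients in $\F$. Then
$$\theta_{16}^2=(1+U)\theta_8,\qquad\theta_{16,\xi}^2=U\theta_8,\qquad\theta_{8,\xi}=\theta_8.$$
Apply Lemma \ref{conj} with $8$ and $16$ among the indices, and extend $\sigma$ to algebraic closures. Then $Y=\sigma(\theta_1)$ satisfies $Y^2+Y+1=CU$ with $C\neq0$. Thus
$$Y=\omega+Cq+(C+C^2)q^2+\cdots,\qquad \omega^2+\omega+1=0.$$
If $e_1\neq0$, the relation shows that a nonzero power of $Y/\omega$ lies in $\F[[q]]$. Since $1+q\Fb[[q]]$ is torsion-free, $Y/\omega$ equals its Galois conjugates and itself lies in $\F[[q]]$. This forces $C=\omega$. But then the coefficient of $q^2$ in $Y/\omega$ is $1/\omega\notin\F$, a contradiction.
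\end{proof}

For the rest of the paper we assume a relation as in Lemma \ref{reduce} and seek a contradiction.

\subsection{A constraint on leading terms.}
Let $k=\max_{m\in\cS}v_2(m)$. If $k\leq3$ we are in the \emph{odd case}, and we put $h=2$ and $\cS'=\cS$. If $k\geq4$ we are in the \emph{even case}, and we put $h=2^{k-2}$ and $\cS'=\{m\in\cS:v_2(m)=k\}$. The \emph{conductor} of $m\in\cS'$ is obtained by dividing $m$ by $8$ if $v_2(m)=3$, and by $3$ if $v_3(m)=1$. The two cases are named after its parity.

A \emph{leading pair} is a symbol $y=(m;x_1,x_2)$, where $m\in\cS'$ and $x_1<x_2$ are the two least elements of the support of $\theta_{m,\xi}$ for some $\xi$. We omit $m$ when it is clear, and put
$$G=x_2^2-x_1^2,\qquad \lambda=2^{v_2(e_m)}G/m.$$
If $h\leq8$, let $W(x)=1$. If $h\geq16$, let $W(x)=\bar x(h-\bar x)$, where $\bar x$ is the distance from $x$ to $h\Z$. Since this is a concave increasing function of $\bar x\in[0,h/2]$, we have in either case
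\begin{equation}\label{subadd}
W(nx)\leq nW(x)\qquad(n\geq1).
\end{equation}
A leading pair is \emph{minimal} if it minimizes $\lambda/W(x_1)$ among all leading pairs.

\begin{lemma}\label{descent}
Let $y$ be minimal, let $p$ be an odd prime, and suppose that $s=v_p(\gcd(x_1,x_2))>0$. Then $v_p(m)>s$ and $v_p(G)=2s$.
\end{lemma}
\begin{proof}
Here $x_1>0$, because $x_1=0$ implies $x_2=1$. If $p\mid m$, then $p$ has type $0$ and $v_p(m)>s$ by \eqref{support}. So if the lemma fails, either $p\nmid m$, or $p\mid m$ and $x_1/p^s\equiv\pm x_2/p^s\not\equiv0\pmod p$. Change the datum by dividing $a_\ell$ by $p^s$ at each prime $\ell\neq p$, and, if $p\mid m$, by giving $p$ type $1$ with $a_p=x_1/p^s$. The new support contains $x_1/p^s$ and $x_2/p^s$, and multiplication by $p^s$ maps it into the old support. Hence $(m;x_1/p^s,x_2/p^s)$ is a leading pair. Its value of $\lambda$ is smaller by the factor $p^{2s}$, which contradicts minimality by \eqref{subadd}.
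\end{proof}

Let $y$ be a minimal pair of conductor $M$. Let $p$ be odd, and write $\nu=v_p(M)$ and $s=v_p(\gcd(x_1,x_2))$. We say that $y$ is \emph{aligned} at $p$ if $p\mid M$, $p\mid G$ and $p\nmid x_1$. Its \emph{rank} at $p$ is $(1,\nu)$ if it is aligned and $(0,\nu)$ otherwise. Ranks are ordered lexicographically. By Lemma \ref{descent},
\begin{equation}\label{nonaligned}
v_p(\lambda)=2s-\nu\qquad\text{if $p\mid M$ and $y$ is not aligned at $p$.}
\end{equation}

Let $V_p$ be the $\F$-space of $\Fb$-valued functions $R(a,u)$ of two units modulo $p^{v_p(L)}$ that satisfy $R(a,2u)=R(a,u)^2$. Once the type at $p$ is fixed, we define $R_{y,p}\in V_p$, as a function of $(a_p,u_p)$, by
$$R_{y,p}=\big(\phi_p(x_2)/\phi_p(x_1)\big)^{2^{v_2(e_m)}}.$$
It is taken to be $0$ where $\phi_p(x_1)=0$, except that the denominator is omitted if $x_1=0$. Note that $R_{y,p}=1$ if $p\nmid M$. We also attach to $y$ a subspace $K_p\subset V_p$:
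\begin{itemize}
\item if $s>0$, then $K_p$ consists of the functions depending only on $u$ modulo $p^{\nu-s-1}$;
\item if $y$ is aligned and $v_p(G)\geq\nu$, it consists of those depending only on $a$ modulo $p^{\nu-1}$;
\item otherwise $K_p=0$.
\end{itemize}
This subspace is determined by $\lambda$ and the rank.

\begin{proposition}\label{cancel}
There is a nonempty set $\cT$ of minimal pairs with the following properties.
\begin{enumerate}
\item[(a)] Its members have the same conductor $M$, the same $\lambda$, the same ranks and, in the even case, the same class $\pm x_1$ modulo $h$.
\item[(b)] Each member is the leading pair of a datum whose type is $v_p(G)$ at the primes where the pair is aligned, and $0$ at the other odd primes.
\item[(c)] With these types, the images $\overline R_{y,p}$ of the $R_{y,p}$ in $V_p/K_p$ are nonzero, and
\begin{equation}\label{tensor}
\sum_{y\in\cT}\ \bigotimes_p\overline R_{y,p}=0.
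\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\tilde\theta_{m,\xi}$ be $\theta_{m,\xi}$ divided by its leading term. By Lemma \ref{conj}, $\prod_{m\in\cS}\tilde\theta_{m,\xi}^{e_m}=1$ for every $\xi$. If $y$ is the leading pair of $\theta_{m,\xi}$, then
$$\tilde\theta_{m,\xi}^{\,\pm e_m}=1+\prod_pR_{y,p}(a_p,u_p)\,q^{\lambda}+\cdots.$$
Choose a minimal pair, and let $b$ be its $x_1$. Let $\cY$ be the set of leading pairs with the same $\lambda$ and, in the even case, with $x_1\equiv\pm b\pmod h$. All of them are minimal. Choose $y_0\in\cY$ whose vector of ranks is maximal in the product order. Define $M$, the types and the spaces $K_p$ from $y_0$. Let $\cY'\subset\cY$ consist of the pairs that are leading for some datum of these types. Then $y_0\in\cY'$, because passing to these types can only shrink its support, and retains $x_1$ and $x_2$.

By \eqref{support}, a member of $\cY'$ is leading for every datum of these types whose support contains its $x_1$. In the odd case, the coefficient of $q^\lambda$ in our relation therefore gives
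\begin{equation}\label{presum}
\sum_{y\in\cY'}\prod_pR_{y,p}(a_p,u_p)=0\qquad\text{for all }(a_p,u_p)_p.
\end{equation}
In the even case we first divide the relation for $a_2=b$ by the one for $a_2=b+h$. The factors with $m\notin\cS'$ cancel, and each member of $\cY'$ belongs to exactly one of the two values of $a_2$. So \eqref{presum} holds again. Elements of $V_p$ that are independent over $\F$ are independent over $\Fb$, as one sees by comparing the square of a shortest relation with its value at $2u$. Hence \eqref{presum} is an identity in $\bigotimes V_p$.

Fix $p$, and let $\nu$, $s$ and $w=v_p(G)$ refer to $y_0$. We claim that for $y'\in\cY'$ we have $R_{y',p}\in K_p$ if the rank of $y'$ at $p$ is less than that of $y_0$, and $R_{y',p}\notin K_p$ if the ranks are equal. This is trivial if $\nu=0$, so let $\nu>0$. Primed letters refer to $y'$.

\textbf{Case 1}: $w=0$. Then $v_p(\lambda)=-\nu$, so $v_p(m')\geq\nu$. No smaller rank occurs, and $K_p=0$.

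\textbf{Case 2}: $y_0$ is aligned and $w<\nu$. Then $v_p(\lambda)=w-\nu<0$, so $p\mid m'$. By \eqref{support} we have $p\nmid x_1'$ and $v_p(G')\geq\min(w,v_p(m'))$. It follows that $v_p(m')\geq\nu$ and that $y'$ is aligned. Again no smaller rank occurs, and $K_p=0$.

\textbf{Case 3}: $y_0$ is aligned and $w\geq\nu$. If $\nu'>0$, then $y'$ is aligned by \eqref{support}. For $\nu'\leq\nu$, the function $R_{y',p}$ is the indicator function of $a\equiv\pm x_1'\pmod{p^{\nu'}}$. As $p^\nu\neq3$, it lies in $K_p$ exactly when $\nu'<\nu$.

\textbf{Case 4}: $s>0$. The type is $0$. Put $l=\nu-s\geq1$. If $y'$ has smaller rank, then either $\nu'=0$ and $R_{y',p}=1$, or \eqref{nonaligned} gives $\nu'-s'<l$. In the latter case $R_{y',p}$ depends only on $u$ modulo $p^{\nu'-s'}$. Thus $R_{y',p}\in K_p$. If the ranks are equal, then
$$R_{y',p}=\frac{\zeta^{Bu}+\zeta^{-Bu}}{\zeta^{Au}+\zeta^{-Au}},\qquad A=x_1'/p^s,\quad B=x_2'/p^s,$$
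where $\zeta$ has order $p^l$, and $A\not\equiv\pm B\pmod p$ by Lemma \ref{descent}. Suppose that this function is in $K_p$. Then $\zeta^{Bu}+\zeta^{-Bu}=C(\zeta^{Au}+\zeta^{-Au})$ for a constant $C\neq0$ and all $u=1+tp^{l-1}$ with $t\in\Z/p$. (If $l=1$ and $p\mid u$, both sides vanish.) This contradicts the linear independence of the characters of $\Z/p$.

This proves the claim. Now project \eqref{presum} to $\bigotimes V_p/K_p$. By the maximality of $y_0$, the surviving terms are those with the same ranks as $y_0$, and we let $\cT$ be the set of these.
\end{proof}

We say that $y,y'\in\cT$ \emph{agree} at $p$ if $\overline R_{y,p}=\overline R_{y',p}$. Let $d(y,y')$ be the number of primes $p\geq5$ dividing $M$ at which they do not agree. We shall use the following consequence of Fourier inversion. Let $\zeta\in\Fb$ have order $p^\nu>1$, and let $c:\Z/p^\nu\to\F$. Then
\begin{equation}\label{fourier}
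\sum_zc(z)\zeta^{uz}=0\text{ for all units }u\quad\Longrightarrow\quad c\text{ is constant on cosets of }p^{\nu-1}\Z/p^\nu\Z.
\end{equation}
If such a $c$ is even and nonzero and $c(0)=0$, it is therefore nonzero at $2p$ or more points.

\begin{lemma}\label{separate}
For every $y\in\cT$ we have
\begin{equation}\label{kraft}
\sum_{y'\in\cT,\ y'\neq y}2^{-d(y,y')}\geq1.
\end{equation}
Suppose that $y$ and $y'$ agree at a prime $p\geq5$ dividing $M$, and that $x_1x_1'\neq0$. Then $p\mid G-G'$. Moreover $p\mid x_1^2-x_1'^2$, except possibly when $p=5$ and $5\mid G$.
\end{lemma}
\begin{proof}
For each $p$, choose independently a uniformly random linear form on $V_p/K_p$ taking the value $1$ at $\overline R_{y,p}$. At any other nonzero vector it takes the value $1$ with probability $1/2$. By \eqref{tensor}, the product of these forms always takes the value $1$ on the term of some $y'\neq y$. Taking expectations gives \eqref{kraft}.

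If $p\mid G$, then $p\mid G'$, and we are in one of Cases 2--4 above. In Case 2 the function $R_{y,p}$ determines $\pm x_1$ modulo $p$. In Case 4, $p$ divides $x_1$ and $x_1'$. In Case 3, $R_{y,p}+R_{y',p}$ is nonzero on at most four classes modulo $p^\nu$. Unless $p^\nu=5$, it lies in $K_p$ only if it is zero.

Now let $p\nmid G$. We have $R_{y,p}=(\zeta^{A_2u}+\zeta^{-A_2u})/(\zeta^{A_1u}+\zeta^{-A_1u})$, where $\zeta=\psi_p(\lambda)$ and the $A_i=x_i/G$ are nonzero elements of $\Z/p^\nu$. Clear denominators in $R_{y,p}=R_{y',p}$. Since $8<2p$, the remark after \eqref{fourier} shows that the multisets $\{\pm A_2\pm A_1'\}$ and $\{\pm A_1\pm A_2'\}$ have the same multiplicities modulo $2$. Only $0$ can be repeated in either, so they are equal. Adding their entries in pairs gives $\{\pm A_2,\pm A_1'\}=\{\pm A_1,\pm A_2'\}$. As $A_1\neq\pm A_2$, we get $A_i=\pm A_i'$ for $i=1,2$. Finally $A_2^2-A_1^2=1/G$, so $G\equiv G'$ and $x_1\equiv\pm x_1'\pmod{p^\nu}$.
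\end{proof}

In particular $|\cT|\geq2$, and if $|\cT|=2$ then the two members have $d(y,y')=0$.

\subsection{A reduction in the odd case.}
\begin{proposition}\label{oddcase}
In the odd case, every member of $\cT$ has $m=24M$.
\end{proposition}
\begin{proof}
If $M=1$, the possible members are $(3;0,1)$ and $(24;1,5)$, which cannot have the same $\lambda$. So $M>1$. Suppose that some member has $m\neq24M$. By minimality, each such member is one of
$$(M;0,1)\text{ if $M$ is a prime power},\quad (M;1,2)\text{ if it is not},\quad(3M;1,2),\quad(8M;1,3).$$
Up to a power of $2$, the number $\lambda M$ equals $1,3,1,1$ respectively. If $3\mid M$, only $m=M$ and $m=8M$ have conductor $M$, so $|\cT|\geq 2$ forces $M$ to be a power of $3$. In all cases every type is $0$. A member with $m=24M$ is therefore unique, of the form $(24M;1,\ell)$, and $\ell^2-1$ is $3$ or $9$ times a power of $2$. This means $\ell\in\{5,7\}$ or $\ell=17$ respectively.

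If $(M;1,2)\in\cT$, the only other member is $(24M;1,17)$. Then $7\mid M$ while $7\nmid G-G'$, contrary to Lemma \ref{separate}. So the members are among the following pairs, whose factors at a prime $p\geq5$ dividing $M$ are shown. Here $[z]=\zeta^{uz}+\zeta^{-uz}$ and $\zeta=\psi_p(\lambda/12)$.
$$\begin{array}{c|ccccc}
(x_1,x_2)&(0,1)&(1,2)&(1,3)&(1,5)&(1,7)\\\hline
G&1&3&8&24&48\\
R_{y,p}&[12]&[4]&1+[3]&1+[1]+[2]&1+[\tfrac12]+[1]+[\tfrac32]
\end{array}$$

Suppose that $M$ is not a prime power. Then $|\cT|\leq3$, and the possible values of $|G-G'|$ are $5,21,16$ if $\ell=5$ and $5,45,40$ if $\ell=7$. Lemma \ref{separate} gives $d(y,y')\geq1$ for distinct members, and hence $|\cT|=3$ with every $d(y,y')=1$. The difference $16$ excludes $\ell=5$. So $\ell=7$, the three members agree at $5$, and $M$ has just one other prime factor $p$. Now \eqref{tensor} gives $[4]+[3]+[\frac12]+[1]+[\frac32]=0$ at $p\geq7$. The corresponding function $c$ is nonzero, as there are five terms, and it vanishes at $0$. Since $10<2p$, this contradicts \eqref{fourier}.

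Thus $M=p^\nu$, and \eqref{tensor} is a linear relation among the factors at $p$. Let $p\geq5$ and $M\geq11$. Then $(1,7)$ does not occur, and $c$ is supported in $\{0,\pm1,\pm2,\pm3,\pm4,\pm12\}$. This set contains no coset of the subgroup of order $p$: for $M=11$ it omits $5$, for larger primes it is too small, and for $\nu\geq2$ it meets each coset in at most four points. Hence $c=0$. Its values at $3$, $2$ and $4$ show in turn that the relation is trivial.

If $M=7$, then $m\neq21$, and the factors $[2]$, $1+[3]$, $1+[1]+[2]$ are independent by \eqref{fourier}. If $M=5$, then $m\neq15,120$, and the factors $[2]$ and $1+[2]$ are distinct. If $M=3^\nu$, then $\nu\geq2$, and with $\zeta=\psi_3(\lambda/4)$ the two factors are $[4]$ and $1+[1]$. Their sum has $c(0)=1$ and $c(3^{\nu-1})=0$, so it is nonzero. Each case is a contradiction.
\end{proof}

\subsection{A bound on the number of prime factors.}
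We can now treat both cases together. Every member of $\cT$ has $x_1,x_2$ odd and $4h\mid G$. So there are unique positive integers $\delta,j$, with $j$ odd, such that
$$x_1=|h\delta-j|,\qquad x_2=h\delta+j,\qquad g_m:=G/4h=\delta j.$$
The number $g_m$ depends only on $m$, and the class $\pm j$ modulo $h$ is the same for all members. Either all members have the same $m$, or $h\geq4$, $3\nmid M$, and the values of $m$ are $M$ and $3M$. In the latter situation we call $\cT$ \emph{mixed}, and we have
\begin{equation}\label{mixed}
g_{3M}/g_M\in3\cdot2^{\Z}.
\end{equation}
Let $g$ be the largest $g_m$, and put $\kappa=g/W(j)$. For $y,y'\in\cT$, let $P(y,y')$ be the product of the primes $p\geq5$ dividing $M$ at which they agree, with $5$ omitted if $5\mid g$.

\begin{lemma}\label{count}
\begin{enumerate}
\item[(a)] If $g_m$ has $n$ distinct odd prime factors, at most $2^n$ members have index $m$. If $h\geq4$, $n\leq2$ and $g_m<h^2-1$, there are at most two. If $h\geq16$ and $g_m<W(j)$, there is at most one.
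\item[(b)] Let $y\neq y'$. If $m=m'$, then $P(y,y')\mid x_1^2-x_1'^2$. If $m\neq m'$, each prime $p\geq5$ dividing $M$ at which they agree divides $g_M-g_{3M}$. In both cases $P(y,y')<hg^2/6$, and if $h=2$ then $P(y,y')<g^2/6$.
\item[(c)] Call a prime $p\geq5$ \emph{small} if $p^2\leq4h\kappa W(p)$. In each of the $h/2$ odd classes $\pm a$ modulo $2h$, all small primes but at most one satisfy $p\,\|\,M$. In the class $\pm1$ there is no exception.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma \ref{descent}, an odd prime $p\mid g_m$ either divides only one of $\delta$ and $j$, or divides both to the same power. The second alternative holds exactly when $p\mid M$ and the pair is not aligned, so the alternative is the same for all members of index $m$. Thus $j=\alpha s$, where $\alpha$ is fixed and $s$ is a product of some of the maximal odd prime powers dividing $g_m/\alpha^2$. This gives the first bound. If three of $1,s_1,s_2,s_1s_2$ are congruent up to sign modulo $h$, then $s_1,s_2\equiv\pm1$, so $s_1s_2\geq h^2-1$. This gives the second.

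For the third, let $j=\beta s$ and $j'=\beta s'$ be distinct, with $\beta=\gcd(j,j')$. Then $s'\equiv\pm s\pmod h$, and $W(s)$ is the product of the two least positive integers in this class. By \eqref{subadd}, $g_m\geq\beta ss'\geq\beta W(s)\geq W(j)$.

(b) The divisibility statements follow from Lemma \ref{separate}, and they give $P<g\leq hg^2/6$ if $m\neq m'$. If $m=m'$, then
$$x_1^2-x_1'^2=h^2(\delta^2-\delta'^2)+(j^2-j'^2)$$
is nonzero, is less than $h^2g^2$ in absolute value, and is divisible by $2h$ and by $8$. It is also divisible by $3$, since $3$ divides as many of $\delta,j$ as of $\delta',j'$.

(c) Take $m$ with $g_m=g$, and the datum with $a_2=a$ and all types $0$. If the assertion fails, its support has two elements with $x^2\leq4h\kappa W(a)$. Its leading pair then has $G/W(a)<4h\kappa$, contrary to minimality.
\end{proof}

Let $N$ be the number of primes $p\geq7$ dividing $M$. Let $n(X)$ be the largest number of distinct primes $p\geq7$ whose product is less than $X$. The successive products of the first such primes are
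$$7,\quad77,\quad1001,\quad17017,\quad323323,\quad7436429,\quad215656441.$$
By \eqref{kraft}, two distinct members have $2^{d(y,y')}\leq|\cT|-1$. Hence
\begin{equation}\label{upper}
N\leq\lfloor\log_2(|\cT|-1)\rfloor+n(hg^2/6),
\end{equation}
and $hg^2/6$ may be replaced by $g^2/6$ if $h=2$. Lemma \ref{count}(a) gives $|\cT|\leq2^{r+2}$, where $r\leq\log_5g$ is the number of primes $p\geq 5$ dividing $g$. As $n(X)\leq\log_7X$, we deduce that
\begin{equation}\label{upperlog}
N<1.65\log g+0.52\log h+0.1.
\end{equation}
In the other direction, if all primes $5\leq p\leq Z$ are small, then Lemma \ref{count}(c) gives
\begin{equation}\label{lower}
N\geq\pi(Z)-2-h/2.
\end{equation}
We shall use the estimate $\pi(Z)>Z/\log Z$, valid for $Z\geq17$ \cite{RS}.

\subsection{A bound on $h$.}
\begin{proposition}\label{hbound}
We have $h\leq8$.
\end{proposition}
The proof needs a sieve lemma.
\begin{lemma}\label{sieve}
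Let $h\geq32$ be a power of $2$, and let $D<h^2/4$ be a squarefree positive integer prime to $6$. There is an odd $j$ with $0<j<h/2$ such that $h-j$ and $h+j$ are prime to $3D$.
\end{lemma}
\begin{proof}
For $h\leq1024$ consider the following pairs $(h-j,h+j)$.
$$\begin{array}{r|l@{\qquad}r|l}
32&(23,41),\ (17,47)&256&(241,271),\ (229,283)\\
64&(61,67),\ (55,73),\ (49,79)&512&(503,521),\ (467,557)\\
128&(107,149),\ (89,167)&1024&(1009,1039),\ (997,1051)
\end{array}$$
All entries other than $55$ and $49$ are prime. If $D$ shared a factor with every pair listed for $h$, it would exceed $h^2/4$.

Now let $h\geq2048$, and let $p_1>p_2>\cdots$ be the prime factors of $D$. Let $t$ be the largest index with $p_t\geq2t+1$, taking $t=0$ if $D=1$. The prime factors of $Q=D/(p_1\cdots p_t)$ are at most $2t+1$. Consider the $t+1$ numbers $j=3Qi$ with $i=1,3,\dots,2t+1$. Their squares are distinct modulo each of $p_1,\dots,p_t$, so for one of them $h^2-j^2$ is prime to $3D$. If $t\leq4$, then $Q\leq35$ and $j\leq945<h/2$. If $t\geq5$, then $Q\leq35(2t+1)^{t-4}$ and $p_1p_2\geq23\cdot19>9\cdot35$. Hence
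$$h^2/4>D\geq p_1p_2(2t+1)^{t-2}Q>9(2t+1)^2Q^2\geq j^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{hbound}]
Suppose that $h\geq16$. For odd $x$ we have $h-1\leq W(x)<h^2/4$, so $g<\kappa h^2/4$.

\textbf{Case 1}: $\kappa<1$. By Lemma \ref{count}(a), $\cT$ is mixed and has two members. By \eqref{kraft} and Lemma \ref{count}(b), the product $D$ of the primes $p\geq5$ dividing $M$ divides $g_M-g_{3M}$. So $D<g<h^2/4$.

Suppose that $h\pm j_0$ are both prime to $3D$ for some odd $j_0$ with $0<j_0<h/2$. Then $(h-j_0,h+j_0)$ is a leading pair for both indices. By minimality, both members satisfy $\delta j/W(j)\leq1/(h-j_0)<2/h$. This forces $\delta=1$ and $j<h/2$. Since the class $\pm j$ is common to the two members, $g_M=g_{3M}$, contrary to \eqref{mixed}.

By Lemma \ref{sieve} we are left with $h=16$. Taking $j_0=3$ shows that $13$ or $19$ divides $D$, so $D\in\{13,19\}$. But then $(7,25)$ is a leading pair for both indices. This gives $\kappa\leq9/63$ and $g\leq9<D$, a contradiction.

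\textbf{Case 2}: $h\geq32$ and $\kappa\geq h/4$, or $h=16$ and $\kappa\geq16$. We may take $Z=2\sqrt{\kappa h(h-1)}$ in \eqref{lower}. With \eqref{upperlog} this gives
$$Z/\log Z-2-h/2<N<1.65\log\kappa+3.82\log h-2.18.$$
The left side grows faster with $\kappa$ than the right side, so it suffices to refute the inequality between them at the least $\kappa$. For $h=\kappa=16$, the left side exceeds $15$ and the right side is less than $13$. For $h\geq32$ and $\kappa=h/4$, the left side exceeds $0.57h-2$ and the right side is less than $5.47\log h-4.46$, which is smaller.

\textbf{Case 3}: $h\geq32$ and $1\leq\kappa<h/4$. Now $N<5.47\log h-4.46$. For $h=32$ we have $g<2048$, and \eqref{upper} gives the better bound $N\leq4+6$. For odd $J<h/2$, a prime $5\leq p\leq2\sqrt{hJ(h-J)}$ is small if $\bar p\geq J$, and such primes lie in $h/2-J+1$ classes. Lemma \ref{count}(c) gives the following contradictions.
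$$\begin{array}{c|c|c|c|c|c|c|c}
h&J&\text{range}&\text{primes}&\text{with }\bar p<J&\text{classes}&N\geq&N\leq\\\hline
32&7&[7,149]&32&10&10&12&10\\
64&5&[7,274]&55&7&28&20&18\\
128&5&[7,561]&99&5&60&34&22\\
256&5&[7,1133]&186&4&124&58&25
\end{array}$$
For $h\geq512$, a prime $5\leq p\leq h\log h$ is small if $\bar p\geq\frac13\log^2h$. At most $(\log h+1)(\frac13\log^2h+1)$ odd integers in this range fail that condition, and $\pi(h\log h)>0.77h$. Hence
$$N>0.27h-3-(\log h+1)\left(\tfrac13\log^2h+1\right)>5.47\log h-4.46,$$
again a contradiction.

\textbf{Case 4}: $h=16$ and $1\leq\kappa<16$. Here $g<1008$, and \eqref{upper} gives $N\leq4+5$. If $\kappa\geq2$, then $31$ is small, and each of the sets
$$\{13,19\},\ \{29,61,67\},\ \{37,59\},\ \{11,43,53\},\ \{7,71,89\},\ \{23,41,73\}$$
consists of small primes in one class. So $N\geq11$, which is impossible.

If $\kappa<2$, then $g<126$. The small primes $\{13,19\}$, $\{37,59\}$, $\{11,43,53\}$, $\{23,41\}$ supply five prime factors of $M$. Any four of these have product at least $11\cdot13\cdot23\cdot37>hg^2/6$, so $d(y,y')\geq2$ for distinct members. On the other hand $|\cT|\leq4$. This follows from Lemma \ref{count}(a) and the fact that no three divisors of $105$ are congruent up to sign modulo $16$. Thus \eqref{kraft} fails.
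\end{proof}

\subsection{A bound on $g$ and the remaining cases.}
We now have $h\in\{2,4,8\}$, so $W=1$, and the small primes are those with $5\leq p\leq Z:=2\sqrt{hg}$.

\begin{proposition}\label{gbound}
If $h=2$ then $g\leq36$. If $h=8$ then $g\leq30$. If $h=4$ then $g\leq85$, and $g\leq22$ unless $\cT$ is mixed.
\end{proposition}
\begin{proof}
At $g=385$, the quantity $Z/\log Z-2-h/2$ exceeds the right side of \eqref{upperlog} for all three values of $h$, and the difference increases with $g$. So $g<385$ by \eqref{lower}. Each row below starts from a bound on $g$, and applies Lemma \ref{count}(a), then \eqref{upper}, then \eqref{lower}.
$$\begin{array}{l|c|c|c|c|c}
&g\leq&|\cT|\leq&N\leq&Z<&\text{hence }g\leq\\\hline
h=2&384&16&7&31&120\\
&120&8&5&23&66\\
&66&4&3&17&36\\\hline
h=8&384&16&7&43&57\\
&57&4&4&31&30\\\hline
h=4&384&16&7&37&85\\\hline
h=4,\text{ not mixed}&85&4&4&23&33\\
&33&4&3&19&22
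\end{array}$$
This proves the proposition.
\end{proof}

We shall use two consequences of Proposition \ref{cancel}(b) and \eqref{support}. First, if no odd prime divides both $g_m$ and $M$, then all types are $0$. Second, no member has $x_1>1$ with $x_1\equiv\pm1$ modulo $2h$ and $x_1\equiv\pm1$ modulo the odd part of $g_m$, since $1$ would lie in the support. We say that such a pair is \emph{preceded by $1$}.

\begin{proof}[Proof of Theorem \ref{main}]
It remains to exclude the cases left by Proposition \ref{gbound}. Prime factors of $M$ are obtained from Lemma \ref{count}(c) without further comment.

\textbf{Case 1}: $h=2$. Here $m=24M$, so $3\mid g$. If all types were $0$, we would have $|\cT|=1$. So $g$ has a prime factor $p\geq5$, and $g\in\{15,21,30,33\}$. We have $5\,\|\,M$ and $7\,\|\,M$, and also $11\,\|\,M$ if $g\geq21$. Discard the pairs that contain a multiple of one of these primes or are preceded by $1$. No pair remains for $g=33$, and only $(17,23)$ remains for $g=30$. For $g=21$ there remain $(1,13)$ and $(19,23)$, which do not agree at $7$. For $g=15$ there remain $(1,11)$ and $(13,17)$. Every prime $p\geq7$ dividing $M$ then divides $13^2-1$, so $M=35$. But $m=840\notin\cB$.

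\textbf{Case 2}: $h=8$. Each index has at most two members. Let $y$ be a member with $g_m=g$.

If $17\leq g\leq30$, then $M$ has a prime factor in each of $\{5,11\}$, $\{13,19\}$, $\{17\}$ and $\{7,23\}$. Since $7\cdot13\cdot17>hg^2/6$, a second member of the same index has $d(y,y')\geq1$. Since $|g_M-g_{3M}|<30$, a member of the other index has $d(y,y')\geq3$. So the sum in \eqref{kraft} is at most $3/4$.

If $g\leq16$, two members of the same index require $g_m\in\{7,9,14,15\}$. The values of $|x_1^2-x_1'^2|$ are then
\begin{equation}\label{diffs}
3024\ \ (g_m=7),\quad5040\ \ (g_m=9),\quad12240\ \ (g_m=14),\quad1008\text{ or }14112\ \ (g_m=15).
\end{equation}
By \eqref{mixed} this happens for at most one index. If $12\leq g\leq16$, then $M$ has a prime factor in each of $\{5,11\}$, $\{13,19\}$ and $\{17\}$. No number in \eqref{diffs} is divisible by $13$ or $19$. So $d(y,y')\geq1$ for the same index, while $d(y,y')\geq2$ for the other. The sum in \eqref{kraft} is again at most $3/4$.

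Let $g\leq11$. If $\cT$ is not mixed, then $g\in\{7,9\}$, and \eqref{diffs} shows that $M$ has no prime factor greater than $7$. Then $(3,13)$ or $(13,19)$ is a leading pair, so $g\leq6$, which is absurd. If $\cT$ is mixed, then \eqref{mixed} gives $g_M\in\{1,2,3,4,6,8\}$, and all types are $0$. For the index $M$, the numbers $1,3,9$ lie in the supports for their classes, which leaves only the pairs $(5,11)$ and $(7,9)$. If $(5,11)$ occurs, it is also a leading pair for $3M$. Then $g_{3M}\leq3=g_M$, contrary to \eqref{mixed}. If $(7,9)$ occurs, a member of index $3M$ has $j\equiv\pm1\pmod8$ and $g_{3M}\in\{3,6\}$. It is thus $(23,25)$ or $(47,49)$, but the support contains $7$ or $1$ respectively.

\textbf{Case 3}: $h=4$ and $\cT$ is mixed. Suppose first that $v_7(M)\neq1$. Then $(1,7)$ is a leading pair for both indices, so $g\leq3$. By \eqref{mixed}, $g_{3M}=3$ and $g_M\leq2$, and all types are $0$. Hence $\cT=\{(M;3,5),(3M;1,7)\}$. By Lemma \ref{count}(b), $M$ has no prime factor $p\geq5$. But $M=16\notin\cB$.

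So $7\,\|\,M$. If $v_5(M)\neq1$, then $g_M=1$ and all types are $0$. A member of index $3M$ has $x_1\in\{1,5\}$, and \eqref{mixed} leaves only $(5,11)$. It does not agree with $(M;3,5)$ at $7$.

So $5\,\|\,M$ as well. Then $(1,9)$ is the only leading pair of index $M$ with $G\leq80$. Thus $y=(M;1,9)$ is the only member of that index, $g_M=5$, and $g_{3M}\in\{15,30,60\}$. If $g_{3M}=15$, then $M$ is divisible by $7$ and by $11$ or $13$, so $d(y,y')\geq2$ for the other members. There are at most three of them, since $(7,17)$ is excluded. Otherwise $M$ is divisible by $7$, by $17$, and by $13$ or $19$. Then $d(y,y')\geq3$, and there are at most four other members. In both cases \eqref{kraft} fails.

\textbf{Case 4}: $h=4$ and $\cT$ is not mixed. If $g\geq4$, then $7\,\|\,M$. If $g\geq11$, two of $5,11,13$ divide $M$, and if $g\geq19$, so does $17$.

Let $11\leq g\leq22$ with $g\neq15$. Two distinct members have $d(y,y')=0$, or $d(y,y')\leq1$ if $g=21$. They have $P(y,y')\geq385>hg^2/6$, which is impossible.

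For $g=15$ the candidates are $(17,23)$, $(11,19)$ and $(59,61)$. The last two cannot both occur, as $59\equiv\pm11$ modulo each of $8,3,5$. So $|\cT|=2$. But $11$ or $13$ divides $M$, and neither divides $17^2-11^2$ or $59^2-17^2$.

For $g\leq10$ we need $g\in\{3,5,6,7,9,10\}$, and $\cT$ has two members, one of them with $j=1$. For $g=5,9$ that pair contains a multiple of $7$, and for $g=6,10$ it is preceded by $1$. For $g=7$, the pairs $(3,11)$ and $(27,29)$ do not agree at $7$.

Finally let $g=3$, so that the members are $(1,7)$ and $(11,13)$. For the second to be leading we need $3\mid m$ and $5\,\|\,m$. Since $11^2-1=120$, no prime $p\geq7$ divides $m$. Thus $m=80\cdot3^\nu$, and $\nu\geq2$ because $240\notin\cB$. The type at $3$ is $1$, and $K_3=0$. At $a_3=u_3=1$, formula \eqref{phi} gives
$$\frac{\phi_3(7)}{\phi_3(1)}=\psi_3(12/m)\neq1,\qquad\frac{\phi_3(13)}{\phi_3(11)}=1.$$
The two members therefore have different factors at $3$, which contradicts \eqref{tensor}.

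Hence there is no relation as in Lemma \ref{reduce}, and the theorem follows.
\end{proof}

\end{document}
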